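# Sharp error estimate for the small dispersion limit of the KdV equation with piecewise monotone initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Korteweg–de Vries (KdV) equation with dispersion $\epsilon^2$ and bounded initial data that are monotone on each of $K$ intervals. The data may be step-like and need not be continuous. We prove that a primitive of the difference between the exact solution and its Lax–Levermore limit is bounded by $CK\epsilon\log(2+|t|/\epsilon)$, with an absolute constant $C$. The bound holds for all $x$, $t$ and $\epsilon$, whatever the number of phases. We show by examples that the factor $K$ and the logarithm are both necessary. For increasing data, the Euler–Poisson–Darboux representation of the Lax–Levermore maximizer thus gives the integrals of the exact solution up to an error $O(\epsilon\log(1/\epsilon))$.

## 1 Introduction

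After the breaking time of the Hopf equation, the solution $u^\epsilon$ of
$$u_t-6uu_x+\epsilon^2u_{xxx}=0,\qquad u(x,0)=u_0(x),\tag{1.1}$$
develops oscillations of wavelength of order $\epsilon$, so it can converge only weakly as $\epsilon\to0$. Gurevich and Pitaevskii [12] described the oscillations by the Whitham equations, whose multiphase form is due to Flaschka, Forest and McLaughlin [9]. Lax and Levermore [16] and Venakides [20] characterized the weak limit $\bar u$ by a variational problem. Deift, Venakides and Zhou [5] recast it as a scalar Riemann–Hilbert problem for a phase function. For increasing data, Grava [10] expressed this function and the maximizer through systems of Euler–Poisson–Darboux type, and Grava and Tian [11] extended the representation to other data. These works replace the scattering data by WKB approximations. They describe the limit, but do not bound its distance from $u^\epsilon$ at a given rate.

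Two kinds of results concern the exact solution after breaking. Claeys and Grava [2] obtained pointwise expansions for analytic one-hump data near the first breaking point and at the edges of the one-phase zone. Recently Quastel and Rodriguez [19, Theorem 1.6] proved weak convergence at all times for every $u_0\in L^2(\mathbb R)$. Their theorem gives no rate. We know of no earlier error estimate that is uniform across phase transitions of arbitrary genus.

In this paper we obtain the optimal one. If $-1\le u_0\le0$ and $u_0$ is monotone on each of $K$ intervals, then
$$\Big|\int_a^b\big(u^\epsilon(x,t)-\bar u(x,t)\big)\,dx\Big|\le CK\epsilon\log\Big(2+\frac{|t|}{\epsilon}\Big)\qquad\text{for all }a<b,\ t,\ \epsilon .\tag{1.2}$$
The constant does not depend on the smoothness, the width or the decay of $u_0$. The data of [10] correspond to $K=1$. At fixed $t$, averages of $u^\epsilon$ therefore follow those of $\bar u$ on every window much longer than $\epsilon\log(1/\epsilon)$, including windows that contain a point of gradient catastrophe. We also construct data for which the left side of (1.2) is at least $cK\epsilon\log(t/\epsilon)$. The same rate is known to be optimal in the vanishing viscosity limit of uniformly convex Hamilton–Jacobi equations [1], by different methods.

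The proof compares the phase function with an exact counterpart built from the Weyl functions. Weyl functions were first studied in this limit by Ercolani, Levermore and Zhang [8]. We also use the conservation law of the reciprocal Green's function [14] and the subharmonicity of transfer matrices in the spectral parameter [3]. The main step is to show that the comparison can be made with only $O(K)$ reference points on the initial line, each at a logarithmic cost.

Section 2 fixes the notation and gives the estimates at time zero. Section 3 determines the limiting phase function. Section 4 treats the Weyl functions at positive time. In Section 5 we prove (1.2) and its sharpness, and relate it to the Lax–Levermore maximizer. Section 6 contains the conclusions.

## 2 Weyl functions: notations and definitions

The constants $c$, $C$ and those implied by $\lesssim$ and $O$ are absolute unless stated otherwise.

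Let $\mathcal P_K$ be the set of functions $u_0$ with $-1\le u_0\le0$ such that $\mathbb R$ is a union of $K$ intervals on which $u_0$ is monotone, and $u_0-u_0(\pm\infty)$ is square integrable near $\pm\infty$. Other ranges reduce to $[-1,0]$ by a Galilean transformation and a scaling. Equation (1.1) is globally well posed for $H^{-1}$ perturbations of a constant [14] or of a smooth step [15, Theorem 1.2], and $u^\epsilon$ denotes this solution.

The substitution $(x,t)\to(x/\epsilon,t/\epsilon)$ preserves $\mathcal P_K$, so **we take $\epsilon=1$** except in the statements of Section 5. We call $u_0$ *regular* if it is smooth and constant near $\pm\infty$. In this section and in Section 4, $u_0\in\mathcal P_K$ is regular. Then $u$ is smooth and $u_x$ is a Schwartz function of $x$, locally uniformly in $t$ [7, 13].

Put
$$\Omega=\mathbb C\setminus[-1,\infty),\qquad \kappa=\sqrt{-\lambda}\ \ (\operatorname{Re}\kappa\ge0),\qquad \ell(\lambda)=\log\big(2+|\lambda|+|\operatorname{Im}\lambda|^{-1}\big).$$
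Real parts of functions holomorphic in the upper half-plane are extended evenly to the lower one. If $f$ is continuous up to a real interval, then $\operatorname{Re}f$ is subharmonic across that interval exactly when $\operatorname{Im}f$ is nonincreasing on it.

If $f:\Omega\to\mathbb C\setminus(-\infty,0]$ is holomorphic, the Schwarz–Pick lemma gives
$$|\log f(\lambda)-\log f(-2)|\lesssim\ell(\lambda).\tag{2.1}$$

We use the following standard facts [6, 17].

**1)** The operator $-\partial_x^2+u(\cdot,t)$ has spectrum in $[-1,\infty)$. For $\lambda\in\Omega$, its solutions $\psi_\pm$ that decay at $\pm\infty$ can be normalized to have Wronskian one and to satisfy $\psi_t=(2u+4\lambda)\psi_x-u_x\psi$. The matrix $T(Q,Q')$ that carries $(\psi,\psi_x)$ from a space-time point $Q'$ to $Q$ is entire in $\lambda$, real for real $\lambda$, and has determinant one.

**2)** The functions $m_\pm=\partial_x\psi_\pm/\psi_\pm$ satisfy $\operatorname{Im}m_+>0>\operatorname{Im}m_-$ in the upper half-plane and, by continuous extension, on $(0,\infty)$. The function $G_Q=\psi_-\psi_+=1/(m_--m_+)$ is the Stieltjes transform of a positive measure on $[-1,\infty)$. It therefore obeys (2.1) and
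$$|G_Q(\lambda)|\le\big(1+|\lambda+2|/|\operatorname{Im}\lambda|\big)\,G_Q(-2).\tag{2.2}$$

**3)** As $\lambda\to\infty$, uniformly in $\operatorname{Re}\kappa\ge0$ and locally uniformly in $Q$,
$$\frac1{2G}=\kappa+\frac u{2\kappa}+\frac{u_{xx}-u^2}{8\kappa^3}+O(\kappa^{-5}).$$
The constant here depends on the solution.

Define
$$w(Q,Q')=\int_{Q'}^Q\frac{dx+(2u+4\lambda)\,dt}{2G}=\frac12\log\frac{\psi_-(Q)\psi_+(Q')}{\psi_+(Q)\psi_-(Q')}.$$
Then $T_{12}(Q,Q')=2\sqrt{G_QG_{Q'}}\sinh w$. After division by a positive constant, we obtain a real entire function
$$E(Q,Q')=q\,(e^w-e^{-w}),\qquad q=\Big(\frac{G_Q(\lambda)G_{Q'}(\lambda)}{G_Q(-2)G_{Q'}(-2)}\Big)^{1/2}.$$
By (2.1),
$$\log^+|E|=|\operatorname{Re}w|+O(\ell(\lambda)).\tag{2.3}$$

Fix $P=(x,t)$ and identify $y\in\mathbb R$ with the point $(y,0)$. Write $W=w(P,x)$ and $W_y=w(y,x)$. By 3), with a constant depending on the solution,
$$W=-4t\kappa^3+\frac{U}{2\kappa}+O(\kappa^{-3}),\qquad U(x,t)=\int_0^t(3u^2-u_{xx})\,dt',\qquad U_x=u-u_0 .\tag{2.4}$$

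The WKB counterparts of $W_y$ are
$$S_y(\lambda)=\int_x^y\sqrt{u_0(\xi)-\lambda}\,d\xi,\qquad A_y=\operatorname{Re}S_y,\qquad \rho_y(s)=\frac12\int_x^y(s-u_0(\xi))_+^{-1/2}d\xi,$$
where the last integrand is zero if $s\le u_0(\xi)$. We have $\partial_s\operatorname{Im}S_y(s+i0)=-\rho_y(s)$. For real $s$, both $A_y(s)$ and $\rho_y(s)$ are nondecreasing in $y$. The first is constant on intervals where $u_0\le s$, and the second on intervals where $u_0\ge s$.

**Lemma 2.1.** *For $s>0$ and all $Q,Q'$, we have $|\operatorname{Re}w(Q,Q';s)|\le K/(4s)$.*

**Proof.** The real matrices $T$ preserve the hyperbolic distance $d$ between $m_+$ and $\overline{m_-}$. They also preserve the fluxes $|\psi_\pm|^2\operatorname{Im}m_\pm$. So $e^{4\operatorname{Re}w}$ is the quotient of the values of $|\operatorname{Im}m_+/\operatorname{Im}m_-|$ at $Q$ and $Q'$, and $|\operatorname{Re}w|\le d/2$.

At time zero, the Riccati flow in $y$ acts by isometries and has the instantaneous fixed point $i\sqrt{s-u_0(y)}$. This point equals $m_+$ near $+\infty$ and $\overline{m_-}$ near $-\infty$. Hence $d$ is at most the length of its path, which is $\frac12\int|u_0'|/(s-u_0)\le K/(2s)$. ∎

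**Lemma 2.2.** *If $u_0$ is monotone on $[y',y'']$, then $|W_{y''}-W_{y'}-(S_{y''}-S_{y'})|\lesssim\ell(\lambda)$. Consequently $e_y=W_y-S_y$ satisfies $|e_y|\lesssim K\ell(\lambda)$ for every $y$.*

**Proof.** By reflection assume that $u_0$ is nondecreasing on the interval. Let $\operatorname{Im}\lambda>0$ and $k=\sqrt{u_0-\lambda}$. Let $\phi''=k^2\phi$ with $\phi(y'')=1$ and $\phi'(y'')=-k(y'')$, and put $\mu=-\phi'/\phi$.

Since $\operatorname{Im}(\bar\phi\phi')$ decreases and is positive at $y''$, we have $\operatorname{Im}\mu<0$. On the interval where $u_0\ge\operatorname{Re}\lambda$, the function $\operatorname{Re}(\bar\phi\phi')$ increases to a negative value at $y''$, so $\operatorname{Re}\mu>0$ there. Elsewhere $\arg k\in[-\pi/2,-\pi/4]$. In both cases the angle between $k$ and $\mu$ is at most $3\pi/4$, and $|k+\mu|\gtrsim|k|$.

The equations $\mu'=\mu^2-k^2$, $m_-'=k^2-m_-^2$ and $(\log G)'=m_-+m_+$ give
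$$w(y'',y')-\int_{y'}^{y''}k\,dy=-\int_{y'}^{y''}\frac{k'}{k+\mu}\,dy+\Big[\log\frac{k+\mu}{(m_-+\mu)\sqrt G}\Big]_{y'}^{y''}.$$
The integral on the right is $\lesssim\int_{-1}^0|v-\lambda|^{-1}dv\lesssim\ell(\lambda)$. The functions $k+\mu$, $m_-+\mu$ and $G$ of $\lambda$ obey (2.1). They are comparable to one at $\lambda=-2$, where $\mu$, $m_-$ and $-m_+$ lie in $[1,\sqrt2]$ by Riccati comparison. ∎

We also need two elementary facts on harmonic functions.

**Lemma 2.3.** (i) *Let $F$ be holomorphic in $\Omega\cap\{|\lambda|>2\}$, real on the negative axis, continuous up to the boundary, and tending to zero at infinity. Suppose $|\operatorname{Re}F(s)|\le N_1/s$ for $s\ge2$, and $|\operatorname{Re}F|\le N_2$ on $|\lambda|=2$. Then $\operatorname{Re}F=F_1+F_2$, where for $|\lambda|\ge3$*
$$|F_1|\le N_1,\qquad |F_2|\lesssim N_2\operatorname{Re}\kappa/|\kappa|^2,\qquad|\nabla F_2|\lesssim N_2 .$$
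*Moreover,*
$$\Big|\lim_{\kappa\to+\infty}\kappa F\Big|\lesssim N_1+\int_{|\lambda|=2}|\operatorname{Re}F|\,|d\lambda| .\tag{2.5}$$
(ii) *Let $h$ be even and harmonic in $\Omega$, and continuous up to $[1,\infty)$ with $|h|\le N$ there. If $|h|\le N'+N\ell$ for $|\lambda|\le7$, then $|h|\le N'+CN$ for $\frac32\le|\lambda|\le6$.*

**Proof.** (i) Let $F_1$ carry the boundary values on the positive axis, and $F_2$ those on the circle. By reflection, $F_2$ is harmonic in $|\kappa|>\sqrt2$, odd in $\operatorname{Re}\kappa$ and zero at infinity. This gives the bounds. Estimate (2.5) follows from the Poisson formula in the half-plane $\operatorname{Re}(\kappa-2/\kappa)>0$.

(ii) Apply the Poisson formula in discs centred on the negative axis and in half-discs centred on the positive axis. The function $\ell$ is integrable on their boundary arcs. ∎

## 3 Determination of the limiting phase function

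In this section $u_0$ is any measurable function with values in $[-1,0]$. Write $\eta=\sqrt{-s}$, and let
$$\Gamma(\lambda,s)=\log\Big|\frac{\kappa+\eta}{\kappa-\eta}\Big|$$
be the Green function of $\mathbb C\setminus[0,\infty)$. Comparing jumps and behaviour at infinity, we find
$$A_y(\lambda)=(y-x)\operatorname{Re}\kappa-\frac1\pi\int_{-1}^0\Gamma(\lambda,s)\rho_y(s)\,ds.\tag{3.1}$$

To a bounded measurable function $X$ on $(-1,0)$ we associate $\rho(s)=\rho_{X(s)}(s)$ and
$$S(\lambda)=-4t\kappa^3-\frac1\pi\int_{-1}^0\log\frac{\kappa+\eta}{\kappa-\eta}\,\rho(s)\,ds,\qquad A=\operatorname{Re}S,\qquad \bar U=-\frac4\pi\int_{-1}^0\eta\,\rho(s)\,ds .$$
Then $S=-4t\kappa^3+\bar U/(2\kappa)+O(\kappa^{-3})$ and $\partial_s\operatorname{Im}S(s+i0)=-\rho(s)$ for $s<0$, with $\rho=0$ below $-1$. Also $A=0$ on $[0,\infty)$.

If $|X-x|\le\Lambda$, then $\eta\rho$ has norm $\lesssim\Lambda$ in $L^{3/2}(d\eta)$. By Hölder's inequality, $S+4t\kappa^3$ is then Hölder continuous of exponent $1/6$ in the closed upper half-plane, with constant $\lesssim\Lambda$. For $|\lambda|\ge2$ its real part is $O(\Lambda\operatorname{Re}\kappa/|\kappa|^2)$.

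The limit is determined by the equation
$$A(s)=A_{X(s)}(s)\qquad\text{for almost every }s\in(-1,0).\tag{3.2}$$
One may think of $X(s)$ as the starting point of the wave with spectral parameter $s$ that reaches $(x,t)$. Equation (3.2) is the variational condition of a Lax–Levermore problem with several wells. Such problems go back to [16, III] and [18]. The functional used below is, up to the choice of base point, that of [19, (1.27)], and the range bound in (iii) is proved in [19] for data in $L^2\cap L^\infty$. We include a proof because step-like data and uniform bounds are needed.

**Theorem 3.1.** (i) *Equation (3.2) has a solution with $|X-x|\le C|t|$. All solutions give the same $S$ and $\bar U$, and $|\bar U|\lesssim|t|$.*

(ii) *For every $y$, the function $|A-A_y|$ is subharmonic in $\mathbb C$. For $\Lambda\ge C|t|$ we have $A_{x-\Lambda}\le A\le A_{x+\Lambda}$ on $[-2,0]$.*

(iii) *The function $\bar u=u_0+\partial_x\bar U$ satisfies $-1\le\bar u\le0$.*

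(iv) *If $u_0^n\to u_0$ almost everywhere, with values in $[-1,0]$, then $\bar U^n\to\bar U$ pointwise.*

**Proof.** Let $\Lambda=C|t|$ and $I=[x-\Lambda,x+\Lambda]$. On $I\times(-1,0)$ put $dm=\frac12(s-u_0(y))_+^{-1/2}dy\,ds$. For $0\le n(y,s)\le1$ set
$$\rho(s)=\rho_{x-\Lambda}(s)+\frac12\int_In(y,s)(s-u_0(y))_+^{-1/2}dy,$$
and minimize
$$\frac1{2\pi}\iint\Gamma(s,s')\rho(s)\rho(s')\,ds\,ds'+4t\int\eta^3\rho\,ds+\int A_y(s)\,n\,dm .$$
By the Hölder bound above, this functional is weak-$*$ continuous in $n$. So a minimizer exists.

The first variation is $A_y(s)-A(s)$. Hence $n=1$ where $A_y<A$ and $n=0$ where $A_y>A$, almost everywhere with respect to $m$. Suppose the interval $\{y\in I:A_y(s)=A(s)\}$ is nonempty. Then $\rho(s)$ lies between the values of $\rho_y(s)$ at its ends, and we let $X(s)$ be its first point with $\rho_y(s)=\rho(s)$.

It remains to show that this interval is nonempty. Where $A(s)>A_{x+\Lambda}(s)$ we have $\rho=\rho_{x+\Lambda}$, so $A-A_{x+\Lambda}$ is harmonic wherever it is positive. On a circle $|\lambda|=R_0\ge2$ it is at most
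$$\operatorname{Re}\kappa\,\big(12|t|R_0-\Lambda+C'\Lambda/R_0\big).$$
This is nonpositive if first $R_0$, and then the constant in $\Lambda$, are chosen large. By the maximum principle $A\le A_{x+\Lambda}$ in the disc. Similarly $A\ge A_{x-\Lambda}$. This proves existence and the second claim of (ii).

Now let $X$ and $\tilde X$ satisfy (3.2) up to uniform errors $e$ and $\tilde e$. Where $A-\tilde A>e+\tilde e$ we have $X>\tilde X$, hence $\rho\ge\tilde\rho$. So $A-\tilde A$ is subharmonic on that set. It vanishes on $[0,\infty)$ and at infinity, so the set is empty. By symmetry and (2.5),
$$|A-\tilde A|\le e+\tilde e,\qquad|\bar U-\tilde{\bar U}|\lesssim e+\tilde e .$$
This gives uniqueness. It also gives (iv). Indeed $A^n_y\to A_y$ uniformly, and $\sup_{y\in I}\eta|\rho^n_y-\rho_y|\to0$ in $L^{3/2}(d\eta)$, so $X^n$ solves (3.2) for $u_0$ up to an error $o(1)$.

Likewise $\rho\ge\rho_y$ where $A>A_y$, and $\rho\le\rho_y$ where $A<A_y$. This proves the first claim of (ii).

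For (iii), let $A'$ belong to $(x',t)$ with $x'>x$, and put $\Delta=A'+A_{x'}-A$. As above, $|\Delta|$ is subharmonic. Moreover $\Delta=0$ on $[0,\infty)$, and $\Delta-(x'-x)\operatorname{Re}\kappa\to0$ at infinity. The maximum principle gives first $\Delta\ge0$, and then
$$(x'-x)\operatorname{Re}\sqrt{-1-\lambda}\le\Delta\le(x'-x)\operatorname{Re}\kappa .$$
Comparing the coefficients of $1/\kappa$ gives $-(x'-x)\le\int_x^{x'}\bar u\le0$. ∎

## 4 The Weyl functions at positive time

We return to regular $u_0\in\mathcal P_K$ and take $t>0$. No bound on $u(\cdot,t)$ enters the estimates.

**Lemma 4.1.** *We have $|U|\lesssim t+K$, and $|\operatorname{Re}W|\lesssim t+K+\ell$ for $|\lambda|\le7$. The function $F=W+4t\kappa^3$ satisfies $|\operatorname{Re}F|\lesssim t+K$ for $|\lambda|\ge3/2$. In particular, Lemma 2.3(i) applies to it with $N_1=K$ and $N_2\lesssim t+K$.*

**Proof.** Let $N=\max_{|\lambda|=2}|\operatorname{Re}F|$, which is finite. By (2.4) and Lemmas 2.1 and 2.3(i), on a circle $|\lambda|=R_1\ge14$ we have
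$$|\operatorname{Re}W|\le N':=4tR_1^{3/2}+K+CNR_1^{-1/2}.$$
By (2.2), $|(\lambda^2-R_1^2)E(P,x)|\le C(R_1)e^{N'}$ on this circle, and hence inside it. So (2.3) gives $|\operatorname{Re}W|\le N'+C(R_1)+C\ell$ for $|\lambda|\le7$.

Lemma 2.3(ii) now gives $N\le N'+C(R_1)+C(t+K)$. Fixing $R_1$ large, we obtain $N\lesssim t+K$. The claims follow from Lemma 2.3 and the maximum principle. ∎

For the rest of this section assume $t\ge\max(K,t_0)$, and put
$$\Lambda=C_0t,\qquad I=[x-\Lambda,x+\Lambda],\qquad R=\Lambda^2,\qquad r=\Lambda^{-3},\qquad\delta=\Lambda^{-8}.$$
Here $C_0$ and $t_0$ are large absolute constants. The points $Q,Q'$ range over $\{P\}\cup I$. By (2.3), Lemmas 2.2 and 4.1, and the sub-mean value inequality,
$$\log^+|E(Q,Q')|\lesssim\Lambda\qquad\text{for }|\lambda|\le5 .\tag{4.1}$$

**Lemma 4.2.** *For $|\lambda|\le5$,*
$$A_{x-\Lambda}-CK\ell\le\operatorname{Re}W\le A_{x+\Lambda}+CK\ell .$$

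**Proof.** Let $(Q,Q')$ be $(P,x-\Lambda)$ or $(x+\Lambda,P)$, and write $w=w(Q,Q')$. By Lemma 2.2 it suffices to show $\operatorname{Re}w\ge-CK\ell$.

On $|\lambda|=6$, Lemmas 2.1–2.3 and 4.1 give
$$|\operatorname{Re}W|\lesssim K+t\operatorname{Re}\kappa,\qquad|\operatorname{Re}e_y|\lesssim K,\qquad\pm A_{x\pm\Lambda}\gtrsim\Lambda\operatorname{Re}\kappa .$$
For large $C_0$ it follows that $\operatorname{Re}w\ge-CK$ on this circle. Similarly $\operatorname{Re}w(i)\ge0$.

Consider
$$f=G_Q(1-e^{-2w})=T_{12}\,\frac{\psi_+(Q)}{\psi_+(Q')}=T_{11}T_{12}+T_{12}^2\,m_+(Q').$$
The $T_{jk}$ are real entire functions and $m_+=O(1/\operatorname{Im}\lambda)$ locally. So $\operatorname{Im}f$ is bounded below on the upper half-disc of radius $6$, by a constant that may depend on the solution. Its boundary values on the diameter are nonnegative almost everywhere.

Divide $f$ by $G_Q(-2)$. By (2.2), $|f|\lesssim e^{CK}/\operatorname{Im}\lambda$ on the arc. Seen from $|\lambda|\le11/2$, the harmonic measure of the arc has density $O(\operatorname{Im}\lambda)$. Hence $\operatorname{Im}f\ge-Ce^{CK}$ for $|\lambda|\le11/2$.

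Since $|f(i)|\lesssim1$, the Schwarz–Pick lemma gives $\log^+|f|\lesssim K+\ell$ for $|\lambda|\le5$. By (2.1), $-\operatorname{Re}w\lesssim K+\ell$. ∎

**Lemma 4.3.** *If $|\lambda|,|\lambda'|\le2R$ and $|\lambda-\lambda'|\le2r$, then*
$$|\operatorname{Re}w(Q,Q';\lambda)-\operatorname{Re}w(Q,Q';\lambda')|\lesssim K\big(\log\Lambda+\ell(\lambda)+\ell(\lambda')\big).$$

**Proof.** For $W_y$ with $y\in I$, use Lemma 2.2 and $|A_y(\lambda)-A_y(\lambda')|\lesssim\Lambda|\lambda-\lambda'|^{1/2}$. For $W$ in $|\lambda|\ge3$, use the decomposition $F_1+F_2$.

For $W$ in $|\lambda|\le4$, consider the subharmonic functions $V_-=\log^+|E(P,x-\Lambda)|$ and $V_+=\log^+|E(x+\Lambda,P)|$. By (2.3) and Lemmas 2.2 and 4.2,
$$V_-=\operatorname{Re}W-A_{x-\Lambda}+O(K\ell),\qquad V_-+V_+=A_{x+\Lambda}-A_{x-\Lambda}+O(K\ell).$$
Let $\langle V\rangle(\lambda)$ be the mean of $V$ over the disc of radius $\Lambda^{-2}$ about $\lambda$. The two differences $\langle V_\pm\rangle-V_\pm$ are nonnegative, and their sum is $O(K(\log\Lambda+\ell))$. So each of them obeys this bound, and
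$$\operatorname{Re}W=\langle V_-\rangle+A_{x-\Lambda}+O\big(K(\log\Lambda+\ell)\big).$$
By (4.1), $|\nabla\langle V_-\rangle|\lesssim\Lambda^3=1/r$, which completes the proof. ∎

Next we show that a large real part of $w$ forces its phase to be almost monotone. Define
$$\Theta(Q,Q')(s)=\Big[\operatorname{Im}w(Q,Q')+\tfrac12\arg G_Q+\tfrac12\arg G_{Q'}\Big]_{\lambda=s+i\delta},$$
where the arguments lie in $(0,\pi)$.

**Lemma 4.4.** *Let $s\in[-2,0]$ and $\operatorname{Re}w(Q,Q';s+i\delta)\ge C_1K\log\Lambda$, with $C_1$ a large absolute constant. Then $\partial_s\Theta(Q,Q')(s)\le1$. If moreover $Q,Q'\in I$ and $u_0\ge s$ between them, then $|\partial_s\Theta(Q,Q')(s)|\le1$.*

**Proof.** By Lemma 4.3, $\operatorname{Re}w\ge\frac12C_1K\log\Lambda$ on the set $\{|\lambda-s|\le r,\ \operatorname{Im}\lambda\ge\delta/2\}$. Hence $E=qe^w(1-e^{-2w})$ has no zeros there, and $|E(s+i\delta)|\ge1$. By Cauchy's estimate, $\partial_s\Theta$ differs from $\operatorname{Im}(E'/E)(s+i\delta)$ by at most $1/2$.

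Use (4.1), Jensen's formula and the Borel–Carathéodory inequality. They show that $E$ has $O(\Lambda)$ zeros $\zeta$ in $|\zeta-s|<1/2$, and that
$$\frac{E'}{E}=\sum_\zeta\frac1{\lambda-\zeta}+h(\lambda),\qquad |h|\lesssim\Lambda\ \text{ for }|\lambda-s|\le\tfrac14 .$$
The function $h$ is real on the real axis. So is the sum over the zeros with $|\zeta-s|\ge r$. Together they contribute $O(\Lambda\delta/r^2)=O(1/\Lambda)$ to the imaginary part at $s+i\delta$. The remaining zeros have $|\operatorname{Im}\zeta|<\delta/2$, so their contributions are negative.

In the second case, the zeros of $E$ are the Dirichlet eigenvalues of the interval between $Q$ and $Q'$. These are at least $s+\pi^2/(2\Lambda)^2>s+r$, so there are no remaining zeros. ∎

The last lemma says that waves with larger $s$ come from further right, both in the limit and for the exact solution. Put $a(s)=\operatorname{Re}W(s+i\delta)$ and $a_y(s)=\operatorname{Re}W_y(s+i\delta)$.

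**Lemma 4.5.** *Let $f$ be either $A$ or $a$. There is a nondecreasing function $Y:[-2,0]\to I$ with*
$$|f(s)-A_{Y(s)}(s)|\lesssim K\log\Lambda .$$

**Proof.** Fix $y\in I$. We define a continuous even function $h$ and a subharmonic function $V$ on $|\lambda|\le R$.

- If $f=A$, let $h=A-A_y$ and $V=|h|$.
- If $f=a$, let $h(\lambda)$ be the value of $\operatorname{Re}w(P,y)$ at $\operatorname{Re}\lambda+i\max(|\operatorname{Im}\lambda|,\delta)$, and let $V=\log^+|E(P,y)|$.

In both cases, for some $M_1=CK\log\Lambda$,
$$V\le|h|+M_1\ \text{ on the disc},\qquad V(s+i\delta)\ge|h(s+i\delta)|-M_1\ \text{ for }s\in[-2,0].$$
For $f=a$, the first inequality follows from (2.3), Lemma 4.3 and the sub-mean value inequality on discs of radius $\delta$.

On the circle $|\lambda|=R$, by Lemmas 2.2 and 4.1 and by (3.1), $h$ differs by less than $M_1$ from
$$h_0=\operatorname{Re}\big(-4t\kappa^3+(x-y)\kappa\big)=\operatorname{Re}\kappa\,\big(12tR+x-y-16t(\operatorname{Re}\kappa)^2\big).$$
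As $\arg\lambda$ increases from $0$ to $\pi$, every point with $h_0>0$ precedes every point with $h_0<0$.

Suppose $s<s'$ in $[-2,0]$, with $h(s)>4M_1$ and $h(s')<-4M_1$. The component of $\{h>M_1\}$ containing $s$ also contains $s+i\delta$. It must reach the circle, since otherwise the maximum principle would give $V\le2M_1$ on it. So a path in $\{h>0\}$ joins $s$ to a point of the circle with $h_0>0$. Likewise a path in $\{h<0\}$ joins $s'$ to a point with $h_0<0$. Reflect both paths into the closed upper half-disc. Their endpoints interlace on its boundary, so they meet. This is a contradiction.

Thus, for some $M_2=CK\log\Lambda$ and every $y\in I$, the function $f-A_y$ never passes from above $M_2$ to below $-M_2$ as $s$ increases. By Theorem 3.1(ii) and Lemma 4.2, we may also assume $A_{x-\Lambda}-M_2\le f\le A_{x+\Lambda}+M_2$. Let $Y(s)$ be the supremum of $x-\Lambda$ and of all $y\in I$ such that $f(s_0)-A_y(s_0)>M_2$ for some $s_0\in[-2,s]$. Then $Y$ is nondecreasing. Continuity and monotonicity in $y$ give $|f(s)-A_{Y(s)}(s)|\le M_2$. ∎

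## 5 The rate of convergence and the Lax–Levermore maximizer

Let $\bar u$ be the function of Theorem 3.1. It does not depend on $\epsilon$, because (3.2) is invariant under simultaneous dilation of $x$, $t$, $X$ and the argument of $u_0$.

**Theorem 5.1.** *There is an absolute constant $C$ with the following property. For all $K\ge1$, $u_0\in\mathcal P_K$, $\epsilon>0$ and $t\in\mathbb R$, we have $u^\epsilon(\cdot,t)-\bar u(\cdot,t)=\partial_x\mathcal R$ for a function $\mathcal R$ with*
$$\|\mathcal R\|_{L^\infty(\mathbb R)}\le CK\epsilon\log\big(2+|t|/\epsilon\big).$$

This is the precise form of (1.2). When $u^\epsilon$ is only known as a distribution, its integrals are understood as increments of a primitive, for almost all endpoints.

**Theorem 5.2.** *There are $c,t_1>0$ with the following property. Let $K$ be even and $t/\epsilon\ge\max(t_1,K^4)$. Then there are $u_0\in\mathcal P_K\cap C_c^\infty(\mathbb R)$ and $x\in\mathbb R$ such that*
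$$\int_x^\infty\big(u^\epsilon(\xi,t)-\bar u(\xi,t)\big)\,d\xi\ge cK\epsilon\log(t/\epsilon).$$

**Proof of Theorem 5.1.** Take $\epsilon=1$. By the symmetry $(x,t)\to(-x,-t)$ assume $t>0$. We first suppose $u_0$ regular and prove
$$|U-\bar U|\lesssim K\log(2+t).\tag{5.1}$$
For $t\le\max(K,t_0)$ this follows from Lemma 4.1 and Theorem 3.1(i). Otherwise we use the notation of Section 4. Fix a sign $\sigma=\pm1$ and put
$$D(\lambda)=\sigma\,(W-S)(\lambda+i\delta).$$
Our aim is to bound $\operatorname{Re}D$ from above in the upper half-plane.

Let $(f,f^*)=(A,a)$ if $\sigma=1$, and $(f,f^*)=(a,A)$ if $\sigma=-1$. Let $Y$ be given by Lemma 4.5 for $f$. Choose $M=CK\log\Lambda$ above the threshold of Lemma 4.4, and so large that on $[-2,0]$
$$|a_y-A_y|\le M\ \ (y\in I),\qquad|f-A_Y|\le M,\qquad f^*\le A_{x+\Lambda}+M .$$
We may also assume $\operatorname{Re}D(s)\le M$ for real $s\notin(-R,0)$. For $0\le s\le4$ this follows from Lemma 4.2, since $A$ and $A_y$ vanish on the positive axis. For the other $s$ it follows from Lemmas 4.1 and 2.3(i). Put
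$$B=\{s\in\mathbb R:\operatorname{Re}D(s)>31M\}\subset(-R,0).$$
By the Hölder continuity of $S$, we have $f^*-f>30M$ on $B\cap[-2,0]$.

*Step 1: choice of reference points.* For $s\in[-2,0]$, let $Z(s)$ be the first point of $I$ to the right of $Y(s)$ with
$$\int_{Y(s)}^{Z(s)}\sqrt{(u_0-s)_+}\,dy=10M,$$
and let $Z(s)=x+\Lambda$ if there is none. Since $Y$ increases and the integrand decreases with $s$, the function $Z$ is nondecreasing. For $s\in B$ such a point exists, and $u_0(Z(s))\ge s$.

Divide $I$ into at most $K$ intervals $[y_{i-1},y_i]$ on which $u_0$ is monotone. When $Z(s)\in(y_{i-1},y_i]$, let $p$ be a fixed endpoint of this interval at which $u_0$ is largest. For $s\in B$ we then have $u_0\ge s$ between $Z(s)$ and $p$. In particular $\rho_p(s)=\rho_{Z(s)}(s)$.

For fixed $p$, the function $d(s)=(A_p(s)-A_{Y(s)}(s))_+$ is nonincreasing. Cut once more where $d$ passes the level $13M$ if $\sigma=1$, or the level $3M$ if $\sigma=-1$. This divides $[-2,0]$ into at most $2K$ intervals $I_j$, $j\ge1$, with nondecreasing reference points $p_j$.

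*Step 2: the phase is almost nonincreasing.* Put $I_0=[-R,-2)$. Define $b(s)=\sigma\operatorname{Im}e_{p_j}(s+i\delta)$ on $I_j$ for $j\ge1$, and $b=0$ elsewhere. Let $\varphi=\operatorname{Im}D-b$. We claim that
$$\varphi(s'')-\varphi(s')\le C\qquad\text{whenever }[s',s'']\subset I_j\cap B .\tag{5.2}$$

Near $I_0$, the function $W-S$ is holomorphic, real on the axis, and has real part $O(\Lambda)$. So $\varphi=O(\Lambda\delta)$ on $I_0$, and (5.2) holds for $j=0$.

For $j\ge1$ and $p=p_j$,
$$\varphi=\sigma\operatorname{Im}(S_p-S)+\sigma\operatorname{Im}w(P,p)\qquad\text{at }s+i\delta .$$
On $B$ we have $\sigma(A_{Z(s)}(s)-A(s))>0$. By (3.2), $\sigma(\rho-\rho_p)\le0$ almost everywhere on $I_j\cap B$. So the first term of $\varphi$ is nonincreasing along $[s',s'']$ on the real axis. Moving to height $\delta$ changes it by $O(\Lambda\delta^{1/6})=O(1)$.

For the second term, exactly one of the following cases holds throughout $I_j$. Here $Z=Z(s)$, and the values of $w$ are taken at $s+i\delta$ with $s\in I_j\cap B$.

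| Case | Consequence | Function $\Phi$ |
|---|---|---|
| $\sigma=1$, $d\le13M$ | $\operatorname{Re}w(P,p)\ge M$ | $\Theta(P,p)$ |
| $\sigma=1$, $d>13M$ | $\operatorname{Re}w(P,Z)\ge M$ and $\operatorname{Re}w(p,Z)\ge M$ | $\Theta(P,Z)-\Theta(p,Z)$ |
| $\sigma=-1$, $d\ge3M$ | $\operatorname{Re}w(p,P)\ge M$ | $\Theta(p,P)$ |
| $\sigma=-1$, $d<3M$ | $\operatorname{Re}w(Z,P)\ge M$ and $\operatorname{Re}w(Z,p)\ge M$ | $\Theta(Z,P)-\Theta(Z,p)$ |

The middle column follows from $A_Z-A_Y=10M$, from $f^*-f>30M$, and from the choice of $M$. In the second and fourth rows the point $Z$ cancels, so that $\Phi$ does not depend on it. In every row,
$$\Phi=\sigma\operatorname{Im}w(P,p)+\tfrac12(\arg G_P\pm\arg G_p).$$
Lemma 4.4 gives $\partial_s\Phi\le2$ on $I_j\cap B$. We use its second part for the pairs $(p,Z)$ and $(Z,p)$. Since the arguments of $G$ are bounded, (5.2) follows.

*Step 3: a corrector.* On each component $J$ of $I_j\cap B$ put
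$$\chi(s)=\min\big(1,\operatorname{Re}D(s)-31M\big)\Big(\varphi(s)-\inf_{s'\in J,\ s'\le s}\varphi(s')\Big),$$
and let $\chi=0$ elsewhere. By (5.2), $0\le\chi\le C$. By Cauchy's estimate, $\chi$ is Lipschitz on each $I_j$ with constant $O(\Lambda^{10})$. Define
$$\mathcal C(\lambda)=\frac1\pi\int\frac{b(s)+\chi(s)}{s-\lambda}\,ds .$$
Off the endpoints of the $I_j$, we have $\operatorname{Im}(D-\mathcal C)=\varphi-\chi$ on the real axis. This function is locally nonincreasing wherever $\operatorname{Re}D>31M+1$.

Let $\Gamma_1$ be the Green function of $\mathbb C\setminus[1,\infty)$. We claim that there are $O(K)$ points $s_i\in[-2,0]\cup\{-R\}$, with repetition allowed, such that in the upper half-plane
$$|\operatorname{Re}\mathcal C|\le CK\log\Lambda+\mathcal H,\qquad\mathcal H(\lambda)=C\log\Lambda\sum_i\Gamma_1(\lambda,s_i).\tag{5.3}$$
By the Poisson formula it is enough to treat real $\lambda$. Note that $\log^+(1/|\lambda-s_i|)\le\Gamma_1(\lambda,s_i)$.

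Let $\varrho$ be the distance from $\lambda$ to the endpoints of the $I_j$. Splitting the integral at $|s-\lambda|=\min(\varrho,\Lambda^{-10})$ shows that $\chi$ contributes $O(\log\Lambda+\log^+(1/\varrho))$.

For $b$, write $e_p$ as the sum of the errors of Lemma 2.2 over the monotone pieces between $x$ and $p$. Since the $p_j$ are nondecreasing, each piece occurs for an interval of values of $s$. So $b$ is a sum of at most $K+1$ terms $\mathbf 1_{[\alpha,\beta]}\operatorname{Im}\theta$. Here $[\alpha,\beta]\subset[-2,0]$, and $\theta$ is holomorphic and $O(\log\Lambda)$ in the closed upper half-disc of radius $2$.

Write $2i\operatorname{Im}\theta(s)=\theta(s)-\overline{\theta(\bar s)}$. In the Cauchy integral, move the segment $[\alpha,\beta]$ to the upper semicircle for the first term and to the lower semicircle for the second. Including the residue, the result is
$$O\Big(\log\Lambda\,\Big(1+\log^+\frac1{|\lambda-\alpha|}+\log^+\frac1{|\lambda-\beta|}\Big)\Big).$$
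This proves (5.3).

*Step 4: the maximum principle.* Extend $v=\operatorname{Re}(D-\mathcal C)-\mathcal H$ evenly to the plane. By (5.3) it is bounded above, and it tends to zero at infinity. At real points with $\operatorname{Re}D\le31M+1$, which include $[1,\infty)$, we have $v\le CK\log\Lambda$. Everywhere else $v$ is subharmonic, except at the finitely many endpoints of the $I_j$. Finite sets are negligible in the maximum principle for functions bounded above. Hence $v\le CK\log\Lambda$ throughout, and
$$\operatorname{Re}D\le CK\log\Lambda+2\mathcal H .$$

This holds for both signs $\sigma$. Each $\Gamma_1(\lambda-i\delta,s_i)$ has integral $O(1)$ over the arc $|\lambda|=2$, $\operatorname{Im}\lambda\ge\delta$. The arcs with $|\operatorname{Im}\lambda|<\delta$ contribute $O(\Lambda\delta)$ by Lemma 4.1. Therefore
$$\int_{|\lambda|=2}|\operatorname{Re}(W-S)|\,|d\lambda|\lesssim K\log\Lambda .$$
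Since $\kappa(W-S)\to(U-\bar U)/2$, Lemma 2.1 and (2.5) give (5.1). We take $\mathcal R=U-\bar U$.

*Step 5: general data.* Given $u_0\in\mathcal P_K$, choose regular $u_0^n\in\mathcal P_{2K}$ with the same limits at infinity, such that $u_0^n-u_0\to0$ in $L^2$ and almost everywhere. Then $u^n(t)-u(t)\to0$ in $H^{-1}$ by [14, 15]. Also $\bar u^n(t)\to\bar u(t)$ in distributions, by Theorem 3.1(i) and (iv). A weak-$*$ limit of $U^n-\bar U^n$ is the required function $\mathcal R$. ∎

**Proof of Theorem 5.2.** The idea is that a Hardy-critical well has logarithmically many WKB states below the bottom of its true spectrum. The limit contains the corresponding fast solitons, and the exact solution does not.

Take $\epsilon=1$, $n=K/2$ and $L=\sqrt t/n-2$, so that $L\ge t^{1/4}$. Let $V$ vanish outside $n$ wells of length $L$, placed in $[0,\sqrt t]$ at distance $2$ from each other. In each well put
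$$V=-\frac12-\frac1{4(y+1)^2},\qquad0<y<L,$$
where $y$ is measured from its left end.

We first check that $-\partial^2+V\ge-1/2$. Let $\mu$ be the logarithmic derivative of the solution at energy $-1/2$ that decays at $-\infty$. If $\mu\ge1/2$ on entering a well, Riccati comparison gives $\mu\ge1/(2(y+1))>0$ inside it. After the next barrier, $\mu\ge2^{-1/2}\tanh\sqrt2>1/2$. Since $\mu=2^{-1/2}$ before the first well, the solution is positive on $\mathbb R$, as required.

Choose $u_0\in\mathcal P_K\cap C_c^\infty$ with $V\le u_0\le0$, equal to $V$ for $1\le y\le L-1$ in each well. Its spectrum also lies in $[-1/2,\infty)$. Put $x=2t+2\sqrt t$.

*The exact solution.* We have $\int_x^\infty u=2\mathcal K(x,x)$, where $\mathcal K$ solves the Marchenko equation [4, 17]
$$\mathcal K(x,y)+\mathcal F(x+y)+\int_x^\infty\mathcal K(x,z)\mathcal F(z+y)\,dz=0 .$$
Since $u_0$ has compact support, the right reflection coefficient $r_+$ is meromorphic in the upper half-plane. Moving the contour above its poles absorbs the discrete terms and gives
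$$\mathcal F(\xi)=\frac1{2\pi}\int_{\operatorname{Im}k=h}r_+(k)\,e^{8ik^3t+ik\xi}\,dk,\qquad h=2^{-1/2}+t^{-1}.$$
At time zero and $y=\sqrt t$, we have $-2ikG_y(k^2)=1+r_+(k)e^{2iky}$. On the contour, $k^2$ is at distance $\gtrsim1/t$ from the spectrum, so $|r_+|\lesssim t(1+|k|)^3e^{2h\sqrt t}$. Hence
$$|\mathcal F(\xi)|\lesssim t\,e^{h(4t+2\sqrt t-\xi)} .$$
The Neumann series then gives $\int_x^\infty u=O(te^{-\sqrt t})$.

*The limit.* The support of $u_0$ lies to the left of $x$, so $\rho_0\le\rho\le0$, where $\rho_0$ is $\rho_y$ at $y=0$. By (3.1), $-\pi^{-1}\int\Gamma(s,s')\rho_0(s')\,ds'\le\eta\sqrt t$. Therefore
$$A(s)\le-4t\eta^3+\eta\sqrt t,\qquad A_0(s)\ge-\eta x .$$
For $s<s_1=-\frac12-\frac34t^{-1/2}$ we obtain $A(s)<A_0(s)$. Then $X(s)<0$ and $\rho(s)=\rho_0(s)$. Consequently
$$\bar U\gtrsim-\int_{-1}^{s_1}\rho_0\,ds=\int\sqrt{(s_1-u_0)_+}\,dy\gtrsim n\int_1^{t^{1/4}/4-1}\frac{dy}{y+1}\gtrsim K\log t .$$
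By Theorem 3.1(i), $\bar U(\xi,t)=0$ for large $\xi$. So $\int_x^\infty\bar u=-\bar U(x,t)$, and the theorem follows. ∎

### 5.1 Increasing data and the Lax–Levermore–Venakides maximizer

Let $u_0\in\mathcal P_1$ be continuous and strictly increasing from $-1$ to $0$, with inverse function $f$, and suppose $\int_0^\infty|u_0|^{1/2}<\infty$. After a Galilean transformation this includes the data of [10]. Put
$$\mathcal L\psi(\eta)=\frac1\pi\int_0^1\log\Big|\frac{\eta-\mu}{\eta+\mu}\Big|\psi(\mu)\,d\mu,\qquad \alpha(\eta)=4t\eta^3-x\eta+\frac12\int_{-\eta^2}^0\frac{f(\xi)\,d\xi}{\sqrt{\xi+\eta^2}} .$$
With our sign conventions, the Lax–Levermore–Venakides function $\psi^*(\eta;x,t)$ maximizes $(\mathcal L\psi,\psi)-2(\alpha,\psi)$ over $\psi\le0$ in $L^1(0,1)$. It is characterized [16] by $\mathcal L\psi^*-\alpha\ge0$, with equality where $\psi^*<0$.

**Theorem 5.3.** *The maximizer is*
$$\psi^*(\eta)=-\eta\int_{X(-\eta^2)}^\infty\big(-\eta^2-u_0(y)\big)_+^{-1/2}dy ,$$
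*and for $x_1<x_2$,*
$$\Big|\int_{x_1}^{x_2}u^\epsilon(x,t)\,dx-\frac4\pi\int_0^1\eta\,\big[\psi^*(\eta;x_1,t)-\psi^*(\eta;x_2,t)\big]d\eta\Big|\le C\epsilon\log\big(2+|t|/\epsilon\big).$$

**Proof.** The stated function is $-2\eta(\rho_\infty-\rho)(s)$, where $s=-\eta^2$ and $\rho_\infty=\lim_{y\to\infty}\rho_y$. Let $y\to\infty$ in (3.1) and integrate by parts in the integral defining $\alpha$. Together with (3.2), this gives
$$\mathcal L\psi^*-\alpha=A(s)-A_{f(s)}(s)=\int_{f(s)}^{X(s)}\sqrt{(u_0-s)_+}\,dy .$$
The right side is nonnegative. It vanishes when $X(s)\le f(s)$, and in particular where $\psi^*<0$. So $\psi^*$ is the maximizer.

Finally, $\frac4\pi\int_0^1\eta\psi^*d\eta=\int_x^\infty u_0-\bar U$, whose $x$-derivative is $-\bar u$. Theorem 5.1 with $K=1$ gives the estimate. ∎

**Remark 5.4.** For smooth data, at points of finite genus $g>0$, Grava [10] writes $\psi^*$ on its support as $-2\eta\,\Phi^g\,y$. Here $y$ is the hyperelliptic square root, and $\Phi^g$ is obtained from a system of Euler–Poisson–Darboux type. By Theorem 5.3, this formula approximates the integrals of the exact solution with a constant that does not depend on $g$ or on the distance to a phase transition.

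## 6 Conclusion

For piecewise monotone data we have bounded the distance between the exact KdV solution and its zero dispersion limit, uniformly in space and time. The bound $CK\epsilon\log(2+|t|/\epsilon)$ on the primitive requires no analyticity, no smoothness and no finite-genus assumption. It is sharp over $\mathcal P_K$ for even $K$ and $t/\epsilon\ge\max(t_1,K^4)$.

The extremal data of Theorem 5.2 depend on $\epsilon$ and $t$, and have at least one well. We have not determined whether the logarithm is needed for monotone data, or for a fixed smooth datum. The estimate concerns integrals of the solution and gives no pointwise description of the oscillations. Data with infinitely many extrema are not covered.
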